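\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bilinear rough singular integrals]{The exact smoothness condition for bilinear rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $d\ge1$, $1<q\le\infty$ and $1<p_1,p_2<\infty$, we determine the values of $s$ for which every mean zero $\Omega$ in the Sobolev--Slobodeckij space $B^s_{q,q}(\Sp^{2d-1})$ defines a bounded bilinear singular integral from $L^{p_1}\times L^{p_2}$ to $L^p$. In the whole range $\frac1p+\frac1q<2$, where boundedness is known for $\Omega\in L^q$, the threshold is negative and independent of $d$. Thus $\Omega$ may be a singular measure or a distribution. The critical value of $s$ is admissible exactly when $q,p_1,p_2>2$ and $p<2$, and it then equals $-\frac12$. The proof in that case rests on an inverse theorem, which shows that near extremizers of the single scale inequality correlate with logarithmic chirps.
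\end{abstract}

\maketitle

\section{Introduction}

Calder\'on and Zygmund \cite{CZ} showed that a homogeneous kernel $\Omega(y/|y|)|y|^{-d}$ with mean zero defines a bounded operator on $L^p(\R^d)$, $1<p<\infty$, whenever $\Omega\in L\log L$. The later proof of Duoandikoetxea and Rubio de Francia \cite{DR} traces this to the decay of the Fourier transform of the dyadic pieces of the kernel. Here we find the exact amount of such decay in the bilinear theory. The operator in question is
\[
T_\Omega(f_1,f_2)(x)=\mathrm{p.v.}\int_{\R^{2d}}\frac{\Omega(y/|y|)}{|y|^{2d}}f_1(x-y_1)f_2(x-y_2)\,dy,\qquad y=(y_1,y_2),
\]
where $\Omega$ has mean zero on $\Sp^{2d-1}$. We always take $1<p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$, and we write $\mathcal H^q$ for the set of such triples $(p_1,p_2,p)$ with $\frac1p+\frac1q<2$.

Regular kernels were treated by Coifman and Meyer \cite{CM}, Kenig and Stein \cite{KS}, and Grafakos and Torres \cite{GT}. Grafakos, He and Honz\'ik \cite{GHH} proved boundedness in $\mathcal H^\infty$ for bounded $\Omega$. After the improvements in \cite{GHS,HP}, Dosidis and Slav\'ikov\'a \cite{DS} showed that $T_\Omega$ is bounded for all $\Omega\in L^q$, $q>1$, exactly when $(p_1,p_2,p)\in\mathcal H^q$. Bhojak and Shrivastava \cite[Theorem 2.1]{BS} gave a new proof of the boundedness, based on a trilinear smoothing inequality with a decay factor $\lambda^{-c}$ for some $c>0$.

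Recent work has settled several borderline cases. For $p\ge1$, the condition $\Omega\in L(\log L)^A$ of \cite{DPS} has been lowered to $L\log L$ by Dan and Xue \cite{DX} for $d=1$ and $p>1$, and in general by Cen \cite{Cen1}; see also Zeng \cite{Zeng}. Honz\'ik \cite{Hon} disproved the weak type bound on $L^1\times L^1$. Cen \cite{Cen1,Cen2} proved weak type bounds on other parts of the boundary of $\mathcal H^q$. Dan, Qin and Xue \cite{DQX} studied a fractional directional condition on $\Sp^1$.

All these results concern integrable $\Omega$. The decay estimates in \cite{GHH,HP,DS,BS} leave some room to spare, which suggests that $\Omega$ can have negative smoothness. Outside $\mathcal H^q$, some positive smoothness should restore boundedness. We determine in both cases how much smoothness is needed, including what happens at the critical value.

\section{Main results and methodology}

For a distribution $\Omega$ on $\Sp^{2d-1}$ with $\langle\Omega,1\rangle=0$ and Schwartz functions $f_1,f_2$, we set
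\[
T_\Omega(f_1,f_2)(x)=\int_0^\infty\big\langle\Omega(\theta),f_1(x-r\theta_1)f_2(x-r\theta_2)\big\rangle\,\frac{dr}r .
\]
The integral converges absolutely, and it agrees with the principal value when $\Omega\in L^1$. Fix $0\le\beta\in C_c^\infty((\frac12,2))$ with $\sum_{i\in\Z}\beta(2^it)=1$ for $t>0$, and put
\[
K^0(y)=\beta(|y|)\,|y|^{-2d}\,\Omega(y/|y|),\qquad \|\Omega\|_{B^s_{q,r}}=\|K^0\|_{B^s_{q,r}(\R^{2d})}.
\]
This is equivalent to the Besov norm on the sphere defined by local coordinates. For $s\notin\Z$, $B^s_{q,q}$ is the Sobolev--Slobodeckij space $W^{s,q}$. In particular $B^s_{2,2}$ is the usual Sobolev space $H^s$, and $B^s_{\infty,\infty}$ is the H\"older--Zygmund space. Define
\[
s_0=\max\Big\{-\frac1{q'},\ -\frac1{p_1'},\ -\frac1{p_2'},\ -\frac1p,\ \ \frac1p+\frac1q-2,\ \ d\Big(\frac1p+\frac1q-2\Big)\Big\}.
\]
Our main result is the following.

\begin{theorem}\label{main}
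Let $d\ge1$, $1<q\le\infty$, $1<p_1,p_2<\infty$ and $s\in\R$. The inequality
\begin{equation}\label{mainineq}
\|T_\Omega(f_1,f_2)\|_{L^p(\R^d)}\lesssim\|\Omega\|_{B^s_{q,q}}\|f_1\|_{L^{p_1}(\R^d)}\|f_2\|_{L^{p_2}(\R^d)}
\end{equation}
holds for all mean zero $\Omega\in B^s_{q,q}(\Sp^{2d-1})$ if and only if
\begin{equation}\label{cond}
s\ge-\tfrac12\qquad\text{and}\qquad s>s_0 .
\end{equation}
If \eqref{cond} holds, then \eqref{mainineq} is also true with the larger space $B^s_{q,\infty}$. If it fails, then $T_\Omega$ is unbounded for some mean zero $\Omega\in B^s_{q,q}$.
\end{theorem}

We have $s_0<0$ exactly when $(p_1,p_2,p)\in\mathcal H^q$, and $L^q\subsetneq B^s_{q,q}$ for $s<0$. So Theorem \ref{main} strictly strengthens \cite[Theorem 2.1]{BS} and the bilinear theorem of \cite{DS} at every point of their range. For example, $L^2\times L^2\to L^1$ boundedness holds for all $\Omega\in H^s$ if and only if $s>-\frac12$. The value $s=-\frac12$ is allowed exactly when $q,p_1,p_2>2$ and $p<2$. We record two consequences.

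\begin{corollary}\label{measures}
Let $0<\delta\le1$, and let $\Omega$ be a mean zero measure on $\Sp^{2d-1}$ with $|\Omega|(B(\theta,r))\lesssim r^{2d-2+\delta}$ for all $\theta$ and $r$. Then $T_\Omega:L^{p_1}\times L^{p_2}\to L^p$ is bounded whenever $\frac1p-1<\delta\min\{\frac12,\frac1{p_1'},\frac1{p_2'}\}$, and in particular whenever $p\ge1$.
\end{corollary}

\begin{corollary}\label{holder}
Let $d=1$. Every bilinear Fourier multiplier that is homogeneous of degree zero and lies in $C^{1/2}(\Sp^1)$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$ if $p_1,p_2>2$ and $p<2$. This is false for all other exponents, and for all H\"older classes of order less than $\frac12$.
\end{corollary}

Corollary \ref{measures} contains \cite[Theorem 1.1]{DQX}, which concerns functions on $\Sp^1$ satisfying a stronger condition with $\delta>\frac12$. For smoothness strictly above $\frac12$, the positive part of Corollary \ref{holder} follows from the H\"ormander type theorem of \cite{GHH2}.

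We now describe the proof. Let $\phi\in\mathcal S(\R^d)$ be real and radial, with $\wh\phi=1$ on $B(0,1)$ and $\wh\phi=0$ outside $B(0,2)$. Let $S_j$ be the operator with symbol $\wh\phi(2^{-j}\xi)$. Let $P_j=S_j-S_{j-1}$, with symbol $\wh\psi(2^{-j}\xi)$. Unless stated otherwise, $\kappa$ denotes an integrable function supported in $B(0,4)\subset\R^{2d}$. For $i\in\Z$ and $k\ge1$, put
\begin{align*}
A^i_\kappa(f_1,f_2)(x)&=\int_0^\infty\!\!\int_{\R^{2d}}\kappa(y)f_1(x-2^{-i}ty_1)f_2(x-2^{-i}ty_2)\,dy\,\beta(t)\frac{dt}t,\\
T_{\kappa,k}(f_1,f_2)&=\sum_{j\in\Z}\Big[A^{j-k}_\kappa(S_jf_1,S_jf_2)-A^{j-k}_\kappa(S_{j-1}f_1,S_{j-1}f_2)\Big].
\end{align*}
We shall see that $T_\Omega$ is a constant multiple of a Coifman--Meyer operator plus $\sum_kT_{\kappa_k,k}$, where $\|\kappa_k\|_q\lesssim2^{-ks}\|\Omega\|_{B^s_{q,\infty}}$. Write $\|\cdot\|$ for the operator norm from $L^{p_1}\times L^{p_2}$ to $L^p$. The sufficiency of \eqref{cond} then comes from the next two theorems.

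\begin{theorem}\label{pieces}
Let $s_*=\max\{s_0,-\frac12\}$. For every $\epsilon>0$ we have $\|T_{\kappa,k}\|\lesssim_\epsilon2^{k(s_*+\epsilon)}\|\kappa\|_q$.
\end{theorem}

\begin{theorem}\label{critical}
Let $q,p_1,p_2>2$ and $p<2$. Then, uniformly in $N$,
\[
\Big\|\sum_{k=1}^NT_{\kappa_k,k}\Big\|\lesssim\sup_k2^{-k/2}\|\kappa_k\|_q .
\]
\end{theorem}

The outline of the proof of Theorem \ref{pieces} is that of \cite{GHH,DS,BS}: a decay estimate is interpolated with bounds coming from shifted square functions. Smoothing produced by an average over dilations is also used in \cite{CZh,BS,Cen2}. What we add is the optimal decay $2^{-k/2}$, with all three functions measured in local $L^2$ norms.

In Theorem \ref{critical} each term can have norm comparable to the right side, so we must show that no functions are nearly extremal for many $k$ at once. We prove that near extremizers correlate with chirps, whose Fourier transforms have the form $\rho^{i\tau}e^{iu\rho}$ along one ray, and that chirps of different scales are almost orthogonal. On the line, the form involved belongs to the class of quadrilinear integrals studied by Christ \cite{Christ}, but it has no smoothing because of these chirps. The summation uses a greedy decomposition as in Frieze and Kannan \cite{FK} and a large values argument of Hal\'asz--Montgomery type \cite{Mont}. Our example concentrated near the diagonal is a variant of those in \cite{DGHST,DS}.

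\begin{remark}
We do not treat $q=1$ or maximal truncations, so the $L\log L$ theorems above are not covered. Nor do we decide which smaller spaces $B^{s_0}_{q,r}$, $r<q$, are admissible when $s_0\ge-\frac12$.
\end{remark}

\section{Notation and toolbox for bilinear operators}

We write $M$ for the Hardy--Littlewood maximal operator, and $p_3=p'$ when $p>1$. Fix $0\le\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{\nu\in\Z^d}\chi(x-\nu)=1$. For a dyadic cube $Q$ with centre $c_Q$ and side $\ell(Q)$, let $\chi_Q(x)=\chi((x-c_Q)/\ell(Q))$. This function is supported in the concentric double $2Q$. We put $\Theta(x)=(1+|x|)^{-d-1}$ and $\Theta_i=2^{id}\Theta(2^i\cdot)$. The letters $c,C$ denote positive constants that may change from line to line.

Besides the Littlewood--Paley and Fefferman--Stein inequalities, we use the following facts.

\begin{enumerate}
\item[(F1)] (\cite[Lemma 7.5.2]{Gr}) If finitely many $F_j\in L^2$ have spectra in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, then $\|\sum F_j\|_p\lesssim\|(\sum|F_j|^2)^{1/2}\|_p$ for $0<p<\infty$.
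\item[(F2)] (\cite{Mus,Park}) For $1<r<\infty$ and $z\in\R^d$,
\[
\Big\|\Big(\sum_j|P_jf(\cdot-2^{-j}z)|^2\Big)^{\frac12}\Big\|_r+\Big\|\sup_j|S_jf(\cdot-2^{-j}z)|\Big\|_r\lesssim\log(e+|z|)\|f\|_r .
\]
\item[(F3)] (Peetre's inequality, \cite{Tr}) If $g$ has spectrum in $B(0,\lambda)$, then $|g(x-y)|\lesssim(1+\lambda|y|)^dMg(x)$.
\item[(F4)] (\cite[Theorem 3.1]{COY}) Complex interpolation holds for multilinear operators between Lebesgue spaces, with input exponents in $[1,\infty]$ and output exponents in $(0,\infty)$.
\item[(F5)] (\cite{Jan}) Suppose that a trilinear form is bounded by $A\prod|E_l|^{1/r_l}$ whenever $|f_l|\le1_{E_l}$, for three affinely independent triples $(\frac1{r_l})\in(0,1)^3$ with sum one. Then it is bounded by $CA\prod\|f_l\|_{p_l}$ when $(\frac1{p_l})$ lies in the interior of their triangle.
\item[(F6)] (\cite{KS,GT}) A bilinear multiplier with $|\partial^\alpha m(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ is bounded for all $1<p_1,p_2<\infty$, with norm controlled by finitely many of the $C_\alpha$.
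\end{enumerate}
We also use that Besov spaces are locally invariant under diffeomorphisms, under multiplication by smooth functions, and under taking tensor products with a fixed bump function; see \cite{Tr}.

\section{Estimates for the single scale operator}

Put $\Lambda^i_\kappa(f_1,f_2,f_3)=\int A^i_\kappa(f_1,f_2)f_3$. With $\xi=(\xi_1,\xi_2)$ and $\xi_3=-\xi_1-\xi_2$, we have $\Lambda^0_\kappa(f_1,f_2,f_3)=\B_\kappa(\wh f_1,\wh f_2,\wh f_3)$, where
\[
\B_\kappa(g_1,g_2,g_3)=\int_{\R^{2d}}m_\kappa(\xi)\prod_{l=1}^3g_l(\xi_l)\,d\xi,\qquad m_\kappa(\xi)=\int\wh\kappa(t\xi)\beta(t)\frac{dt}t .
\]
Any two of $\xi_1,\xi_2,\xi_3$ can serve as the variables of integration. Since $m_\kappa(\xi)=\int\kappa(y)h(\xi\cdot y)\,dy$ for a fixed $h\in\mathcal S(\R)$, H\"older's inequality gives
\begin{equation}\label{mbound}
|m_\kappa(\xi)|\lesssim|\xi|^{-1/q'}\|\kappa\|_q .
\end{equation}
For a function $g$ on $\R^d$, let
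\[
w(g)=\sup_{\omega\in\Sp^{d-1}}\Big(\int_0^\infty|g(\rho\omega)|^2d\rho\Big)^{1/2}.
\]

\begin{lemma}\label{rays}
Let $\tilde\beta(t)=t^{2d-1}\beta(1/t)$ and $\{l_1,l_2,l_3\}=\{1,2,3\}$. If $g_{l_1}$ is supported in $\{|\xi|\ge\mu/2\}$, then
\begin{align}
|\B_\kappa(g_1,g_2,g_3)|&\le\|\kappa\|_2\Big\|\int\prod_lg_l(t\xi_l)\,\tilde\beta(t)\,dt\Big\|_{L^2(d\xi)}\label{rays1}\\
&\lesssim\mu^{-1/2}\|\kappa\|_2\,w(g_{l_1})\|g_{l_2}\|_2\|g_{l_3}\|_2 .\label{rays2}
\end{align}
\end{lemma}

\begin{proof}
Changing variables, $\B_\kappa=\int\wh\kappa(\xi)\int\prod_lg_l(t\xi_l)\tilde\beta(t)\,dt\,d\xi$, which gives \eqref{rays1}. By the Cauchy--Schwarz inequality in $t$, the square of the norm in \eqref{rays1} is at most a constant times
\[
\int\Big(\int_{1/2}^2|g_{l_1}(t\xi_{l_1})|^2dt\Big)\Big(\int_{1/2}^2|g_{l_2}(t\xi_{l_2})g_{l_3}(t\xi_{l_3})|^2dt\Big)d\xi .
\]
The first factor is $O(\mu^{-1}w(g_{l_1})^2)$. The integral of the second is $O(\|g_{l_2}\|_2^2\|g_{l_3}\|_2^2)$.
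\end{proof}

If $F$ is supported in a ball of radius $R$, then for every line $L\subset\R^d$,
\begin{equation}\label{trace}
\int_L|\wh F|^2\lesssim R^{d-1}\|F\|_2^2 .
\end{equation}
Indeed, after a modulation $L$ passes through the origin. Then $\wh F|_L$ is the Fourier transform of the integral of $F$ over the hyperplanes orthogonal to $L$, and \eqref{trace} follows from Plancherel's theorem and the Cauchy--Schwarz inequality.

\begin{lemma}\label{local}
Let $k\ge1$, and let each of $\Pi_1,\Pi_2,\Pi_3$ be an operator $P_i$ or $S_i$ with $\frac k2-3\le i\le k+3$. Then
\begin{multline}\label{loc1}
\Lambda^0_\kappa(\Pi_1f_1,\Pi_2f_2,\Pi_3f_3)=\sum\Lambda^0_\kappa\big(\Pi_1(\chi_{Q_1}f_1),\Pi_2(\chi_{Q_2}f_2),\Pi_3(\chi_{Q_3}f_3)\big)\\
+O\Big(2^{-2k}\|\kappa\|_1\int\prod_l\Theta*|f_l|\Big),
\end{multline}
where the sum is over the triples of unit dyadic cubes with mutual distances at most $C$. If each term of the sum is bounded by $B\prod\|\chi_{Q_l}f_l\|_2$, then
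\begin{equation}\label{loc2}
|\Lambda^0_\kappa(\Pi_1f_1,\Pi_2f_2,\Pi_3f_3)|\lesssim(B+2^{-2k}\|\kappa\|_1)\int\prod_l(\Theta*|f_l|^2)^{1/2}.
\end{equation}
If some $\Pi_l$ equals $P_{k+a}$ with $|a|\le3$, then one can take $B=C2^{-k/2}\|\kappa\|_2$.
\end{lemma}

\begin{proof}
Let $\pi_l$ be the convolution kernel of $\Pi_l$. The trilinear form in \eqref{loc1} has the kernel
\[
\iiint\kappa(y)\,\pi_1(x-ty_1-z_1)\pi_2(x-ty_2-z_2)\pi_3(x-z_3)\,dx\,dy\,\beta(t)\frac{dt}t .
\]
If $D=\max|z_l-z_{l'}|\ge32$, then one of the three arguments has size at least $D/4$. Hence the kernel is $O(2^{Ck}(2^{k/2}D)^{-N}\|\kappa\|_1)$ for every $N$, and so it is bounded by a constant times $2^{-2k}\|\kappa\|_1\int\prod\Theta(x-z_l)\,dx$. This proves \eqref{loc1}.

For \eqref{loc2}, note that $\|\chi_{Q_l}f_l\|_2^2\lesssim\Theta*|f_l|^2$ on $Q_1$ and that $\Theta*|f_l|\lesssim(\Theta*|f_l|^2)^{1/2}$. The last assertion follows from \eqref{rays2} and \eqref{trace}.
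\end{proof}

\begin{remark}
The smoothing inequality \cite[Theorem 2.2]{BS} holds with $c=\min\{\frac12,\frac1{q'}\}$. Indeed, Lemmas \ref{rays} and \ref{local} remain true for any bounded weight on $[\frac12,2]$ in place of $\beta$, and
\[
\beta(r)=\int_1^2\big[t\,\beta(r/t)+(2-t)\,(r/t)\beta'(r/t)\big]\frac{dt}t .
\]
So the operator with kernel $K^0$ is a sum of two operators to which \eqref{loc2} applies. This gives $c=\frac12$ for $q\ge2$. For $q<2$, interpolate with the trivial bound at $q=1$.
\end{remark}

\section{Proof of Theorem \ref{pieces}}

We restrict the sum over $j$ to a finite set. All bounds will be independent of this set. The operator $T_{\kappa,k}$ is the sum of
\[
T^{HL}=\sum_jA^{j-k}_\kappa(P_jf_1,S_{j-3}f_2),\qquad T^{LH}=\sum_jA^{j-k}_\kappa(S_{j-3}f_1,P_jf_2),
\]
and five terms $T^{HH}=\sum_jA^{j-k}_\kappa(P_{j+a}f_1,P_{j+a'}f_2)$ with $-2\le a,a'\le0$. The $j$th summand has spectrum in $\{|\xi|\le2^{j+2}\}$. In $T^{HL}$ and $T^{LH}$, this spectrum also lies in $\{|\xi|\ge2^{j-2}\}$. Hence $\int T_{\kappa,k}(f_1,f_2)f_3$ is a sum of boundedly many forms
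\begin{equation}\label{para}
\sum_j\Lambda^{j-k}_\kappa(\Pi_{1,j}f_1,\Pi_{2,j}f_2,\Pi_{3,j}f_3),
\end{equation}
in which $\Pi_{l,j}=P_{j+a_l}$ for two indices $l$ and $\Pi_{l,j}=S_{j+a_l}$ for the third, with $|a_l|\le3$.

\begin{lemma}\label{four}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\|T_{\kappa,k}\|\lesssim2^{-k/2}\|\kappa\|_2$ if $p_1,p_2>2$ and $p<2$.
\item[(b)] $\|T_{\kappa,k}\|\lesssim k^2\|\kappa\|_1$ if $p>1$.
\item[(c)] $\|T_{\kappa,k}\|\lesssim\|\kappa\|_\infty$ for all $p_1,p_2$.
\item[(d)] $\|T_{\kappa,k}\|\lesssim k2^{kd}\|\kappa\|_1$ for all $p_1,p_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tilde P_j=S_{j+4}-S_{j-5}$. In \eqref{para} we may replace $f_l$ by $f_{l,j}=\tilde P_jf_l$ for the two annular indices. For the third index, put $f_{l,j}=f_l$. After rescaling, \eqref{loc2} bounds \eqref{para} by a constant times
\[
2^{-k/2}\|\kappa\|_2\int\sum_j\prod_l(\Theta_{j-k}*|f_{l,j}|^2)^{1/2}.
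\]
The third factor is $O((M|f_l|^2)^{1/2})$, which is bounded in $L^{p_l}$ because $p_l>2$. For an annular index and $0\le h\in L^{(p_l/2)'}$,
\[
\int\sum_j(\Theta_{j-k}*|\tilde P_jf_l|^2)\,h\lesssim\int\sum_j|\tilde P_jf_l|^2\,Mh\lesssim\|f_l\|_{p_l}^2\|h\|_{(p_l/2)'} .
\]
The Cauchy--Schwarz inequality in $j$ and H\"older's inequality finish the proof.

(b) Fix $t$ and $y$ in \eqref{para}. The functions $\Pi_{1,j}f_1$ and $\Pi_{2,j}f_2$ are then shifted by $2^{-j}z$ with $|z|\lesssim2^k$. Apply the Cauchy--Schwarz inequality in $j$, H\"older's inequality and (F2), and integrate in $t$ and $y$.

(c) We have $|A^i_\kappa(g_1,g_2)|\lesssim\|\kappa\|_\infty Mg_1Mg_2$. Use (F1) for $T^{HL}$ and $T^{LH}$, and the Cauchy--Schwarz inequality in $j$ for $T^{HH}$. Then apply H\"older's inequality and the Fefferman--Stein inequality.

(d) If $g_2$ has spectrum in $B(0,2^{j+1})$, then (F3) gives
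\[
|A^{j-k}_\kappa(g_1,g_2)(x)|\lesssim2^{kd}Mg_2(x)\iint|\kappa(y)|\,|g_1(x-2^{k-j}ty_1)|\,dy\,\beta(t)\frac{dt}t .
\]
Take $g_1=P_{j+a}f_1$. By Minkowski's inequality and (F2), the double integrals have $L^{p_1}(\ell^2)$ norm $O(k\|\kappa\|_1\|f_1\|_{p_1})$. We now treat $T^{HL}$ and $T^{HH}$ as in (c). The term $T^{LH}$ is symmetric to $T^{HL}$.
\end{proof}

Write $\alpha=(\alpha_0,\alpha_1,\alpha_2)=(\frac1q,\frac1{p_1},\frac1{p_2})\in[0,1]\times(0,1)^2$. Let $e(\alpha)$ be the infimum of all $\tau$ such that $\|T_{\kappa,k}\|\lesssim_\tau2^{k\tau}\|\kappa\|_q$. We must show that $e(\alpha)\le s_*$. By (F4), applied to $(\kappa,f_1,f_2)\mapsto T_{\kappa,k}(f_1,f_2)$, the function $e$ is convex. It is nondecreasing in $\alpha_0$, and $e\le d$ by (d).

\subsection*{Case 1: $\alpha_0+\alpha_1+\alpha_2\le2$.}
Put $\mu=1+s_*\in[\frac12,1]$ and $\bar\mu=1-\mu$. Then $\alpha$ lies in
\[
\mathcal P_\mu=\{\alpha\in[0,\mu]^3:\ \alpha_1+\alpha_2\ge\bar\mu,\ \ \alpha_0+\alpha_1+\alpha_2\le1+\mu\}.
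\]
This polytope is the convex hull of the points
\begin{gather*}
\{0,\mu\}\times\{(\bar\mu,0),(0,\bar\mu),(\mu,0),(0,\mu)\},\\
(0,\mu,\mu),\quad(\bar\mu,\mu,\mu),\quad(\mu,\bar\mu,\mu),\quad(\mu,\mu,\bar\mu).
\end{gather*}
Each of these points $V(\mu)$ is affine in $\mu$, so $V(\mu)=2\bar\mu\,V(\frac12)+(2\mu-1)V(1)$. By (a), $V(\frac12)$ is a limit of points with the same first coordinate at which $e\le-\frac12$. By (b) or (c), $V(1)$ is a limit of such points at which $e\le0$.

By convexity, there are points $\alpha'$ arbitrarily close to $\alpha$, with $\alpha_0'=\alpha_0$ and $e(\alpha')\le-\bar\mu=s_*$. Now $\alpha$ is a convex combination of $\alpha'$, with weight close to one, and a point at which $e\le d$. Hence $e(\alpha)\le s_*$.

\subsection*{Case 2: $\theta=\alpha_0+\alpha_1+\alpha_2-2>0$.}
Then $\alpha=(1-\theta)\tilde\alpha+\theta(1,1,1)$ with $\tilde\alpha\in\mathcal P_1$. The same argument, with (b), (c) and (d), gives $e(\alpha)\le d\theta=s_*$.\qed

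\section{Proof of Theorem \ref{critical}}

In this section $q>2$. As a function of $\kappa$, the form $\B_\kappa$ equals $\int_{B(0,4)}\kappa G$ for some $G$, and $\|G\|_{q'}\le\|G\|_2^{2/q}\|G\|_1^{1-2/q}$. So any power gain over \eqref{rays2} for $q=\infty$ yields a power gain for all $q>2$. If $|\xi|\gtrsim\lambda$ on the support of $\prod g_l(\xi_l)$, then \eqref{mbound} gives
\begin{equation}\label{size}
|\B_\kappa(g_1,g_2,g_3)|\lesssim\lambda^{-1}\|\kappa\|_\infty\int\prod_l|g_l(\xi_l)|\,d\xi .
\end{equation}

\subsection{A gain when one frequency is low}

\begin{lemma}\label{low}
Let $\|g_l\|_2\le1$ for $l=1,2,3$. Suppose that two of the $g_l$ are supported where $|\xi|\sim\lambda$ and satisfy $w(g_l)\lesssim1$, and that the third is supported in $B(0,\delta\lambda)$, where $0<\delta\lesssim1$. Then
\[
|\B_\kappa(g_1,g_2,g_3)|\lesssim\delta^{c}\lambda^{-1/2}\|\kappa\|_q .
\]
\end{lemma}

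\begin{proof}
We may assume that $q=\infty$, $\|\kappa\|_\infty=1$ and the third function is $g_3$. For $l=1,2$, let $g_l'$ be the restriction of $g_l$ to the rays on which $\int|g_l(\rho\omega)|^2d\rho>\eta$. By \eqref{rays2}, replacing $g_l$ by $g'_l$ changes $\B_\kappa$ by $O(\eta^{1/2}\lambda^{-1/2})$.

The directions of these rays form a set of measure $O(\eta^{-1}\lambda^{1-d})$. So the support of $g'_l$ has measure $O(\lambda/\eta)$, and its intersection with any ball of radius $\delta\lambda$ has measure $O(\delta\lambda/\eta)$. The function $H=|g_1'|*|g_2'|$ therefore satisfies
\[
H\le1,\qquad\int_{B(0,\delta\lambda)}H\lesssim(\lambda/\eta)^{1/2}(\delta\lambda/\eta)^{1/2}.
\]
By \eqref{size}, $|\B_\kappa(g_1',g_2',g_3)|\lesssim\lambda^{-1}\|H\|_{L^2(B(0,\delta\lambda))}\lesssim\lambda^{-1/2}\delta^{1/4}\eta^{-1/2}$. Take $\eta=\delta^{1/4}$.
\end{proof}

\subsection{An inverse theorem}
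Given $0<\epsilon\le\frac12$, we write $X\lessapprox Y$ for $X\le C\epsilon^{-C}Y$.

\begin{lemma}\label{oned}
Let $u,v$ be supported in $[\frac12,2]$ with $\|u\|_2,\|v\|_2\le1$, and put $I(h,a)=\int u(hr)v(r)e^{iar}dr$. If $\int_{1/4}^4\sup_a|I(h,a)|\,dh\ge\epsilon$, then
\[
\sup_{b,\tau\in\R}\Big|\int u(r)\,r^{i\tau}e^{ibr}\,\frac{dr}r\Big|\gtrapprox1 .
\]
\end{lemma}

\begin{proof}
For $h\in[\frac14,4]$ we have $|I|\le2$ and $|\partial_aI|\le4$. So there are a set $H\subset[\frac14,4]$ with $|H|\ge\epsilon/4$ and a measurable function $a$ such that $|I(h,a(h))|>\epsilon/8$ on $H$. We set $a=0$ off $H$. Choose $\vartheta$ with $|\vartheta|=1_H$ and $\int\vartheta(h)I(h,a(h))\,dh\gtrapprox1$.

Substituting $x=hr$, we see that the kernel $k(x,r)=\vartheta(x/r)e^{ia(x/r)r}$ has operator norm $\gtrapprox1$ on $L^2([\frac12,2])$. Two applications of the Cauchy--Schwarz inequality give
\[
\int_{[1/2,2]^4}k(x_1,r_1)\overline{k(x_2,r_1)}\,\overline{k(x_1,r_2)}\,k(x_2,r_2)\gtrapprox1 .
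\]
Put $(x_1,x_2,r_1,r_2)=r\,(h,\,z/t,\,1,\,h/t)$. The Jacobian is $r^3h/t^3$. The four factors $\vartheta$ are evaluated at $h$, $z/t$, $t$ and $z/h$, so they do not depend on $r$. The phase is $r\Phi/t$, where
\[
\Phi=t\,a(h)+h\,a(z/h)-t\,a(z/t)-h\,a(t).
\]
For fixed $h,t,z$, the variable $r$ runs over an interval, and the integral in $r$ is $O((1+|\Phi|)^{-1})$. Hence, for some $z$, we have $|\Phi|\lessapprox1$ on a set of pairs $(h,t)\in H^2$ of measure $\gtrapprox1$.

By the Cauchy--Schwarz inequality, there are $t_1,t_2$ with $|t_1-t_2|\gtrapprox1$ such that $|\Phi(h,t_1)|+|\Phi(h,t_2)|\lessapprox1$ on a subset of $H$ of measure $\gtrapprox1$. The term $h\,a(z/h)$ cancels in $\Phi(h,t_1)-\Phi(h,t_2)$. Thus there are constants $b,b'$ with $|a(h)-bh-b'|\lessapprox1$ on that subset. By the pigeonhole principle we can change $b'$ so that $|a(h)-bh-b'|\le\epsilon/64$ on a subset of $H$ of measure $\gtrapprox1$. On this set, $|I(h,bh+b')|\ge\epsilon/16$.

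Finally, $I(h,bh+b')=\int u(hr)e^{ibhr}\,v(r)e^{ib'r}dr$ is a multiplicative convolution, and its norm in $L^2(dh/h)$ is $\gtrapprox1$. Plancherel's theorem for the Mellin transform gives the claim.
\end{proof}

Let $\zeta(r)=\wh\psi(r\omega)/r$ for $r>0$, where $\omega$ is any unit vector, and put
\[
\Gamma_\tau(u)=\int_0^\infty\zeta(r)\,r^{i\tau}e^{2\pi iur}dr .
\]
For a dyadic cube $Q$ and $a\in\Z$, a \emph{chirp on $Q$ of frequency $2^a$} is a function
\[
\varphi(x)=\chi_Q(x)\,(2^a\ell(Q))^{1/2}\,\Gamma_\tau(2^ax\cdot\omega-u_0),\qquad\omega\in\Sp^{d-1},\quad\tau,u_0\in\R .
\]
We put
\[
\|F\|_Q=|Q|^{-1/2}\|F\|_{L^2(2Q)},\qquad[F]_{a,Q}=\sup_\varphi|Q|^{-1}\Big|\int F\bar\varphi\Big| .
\]
By Plancherel's theorem, $\|\varphi\|_Q\lesssim1$.

\begin{lemma}\label{inverse}
Let $a_1,a_2,a_3\le3$ be integers, two of which are at least $-3$. Let $Q_l$ be unit dyadic cubes and let $\|F_l\|_{Q_l}\le1$. Then
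\begin{multline*}
\big|\Lambda^0_\kappa\big(P_{k+a_1}(\chi_{Q_1}F_1),P_{k+a_2}(\chi_{Q_2}F_2),P_{k+a_3}(\chi_{Q_3}F_3)\big)\big|\\
\lesssim2^{-k/2}\|\kappa\|_q\min_l\,[F_l]_{k+a_l,Q_l}^{\,c}.
\end{multline*}
\end{lemma}

\begin{proof}
We may assume that $q=\infty$ and $\|\kappa\|_\infty=1$. The argument is the same for each index, so take $l=1$. Let $\lambda=2^k$ and $\mu=2^{k+a_1}$, and let $g_l$ be the Fourier transform of the $l$th argument. Then $\|g_l\|_2+w(g_l)\lesssim1$ by \eqref{trace}, and $|\B_\kappa|\lesssim\lambda^{-1/2}$. It suffices to show that $|\B_\kappa|\ge\epsilon\lambda^{-1/2}$ implies $[F_1]_{k+a_1,Q_1}\gtrapprox1$. By Lemma \ref{low}, this hypothesis implies $\mu\gtrapprox\lambda$.

For $l=2,3$, the part of $g_l$ where $|g_l|>K\lambda^{-1/2}$ has $L^1$ norm $O(\lambda^{1/2}/K)$. By \eqref{size}, it contributes $O(\lambda^{-1/2}/K)$ to $\B_\kappa$. By \eqref{rays2}, the rays on which $\int|g_1(\rho\omega)|^2d\rho\le\eta$ contribute $O(\eta^{1/2}\mu^{-1/2})$. We remove these parts, with $K=C/\epsilon$ and $\eta=c\epsilon^2\mu/\lambda$. We still have $|\B_\kappa|\ge\frac12\epsilon\lambda^{-1/2}$. Moreover $|g_2|,|g_3|\lessapprox\lambda^{-1/2}$, and $g_1$ is supported on the rays through a set $E\subset\Sp^{d-1}$ of measure $\lessapprox\mu^{1-d}$.

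Put $G_{l,h}(\xi)=g_l(h\xi)\overline{g_l(\xi)}$. Expanding the square of the norm in \eqref{rays1}, we get
\[
\lambda^{-1}\lessapprox\int_{1/4}^4\Big|\int\prod_lG_{l,h}(\xi_l)\,d\xi\Big|\,dh\le\int_{1/4}^4\|\wh G_{1,h}\|_\infty\|G_{2,h}\|_2\|G_{3,h}\|_2\,dh .
\]
Since $\|G_{l,h}\|_2\lessapprox\lambda^{-1/2}$ for $l=2,3$, it follows that $\int_{1/4}^4\|\wh G_{1,h}\|_\infty dh\gtrapprox1$. Let $u_\omega(r)=\mu^{1/2}g_1(\mu r\omega)$ for $r>0$. This function is supported in $[\frac12,2]$, and $\|u_\omega\|_2\lesssim1$. In polar coordinates,
\[
\|\wh G_{1,h}\|_\infty\le\mu^{d-1}\int_E\sup_a\Big|\int u_\omega(hr)\overline{u_\omega(r)}\,r^{d-1}e^{iar}dr\Big|\,d\omega .
\]
So for some $\omega\in E$, Lemma \ref{oned} applies to constant multiples of $u_\omega$ and $\overline{u_\omega}\,r^{d-1}$, with $c\epsilon^C$ in place of $\epsilon$. The function $g_1$ was not changed on this ray. Hence $\int u_\omega(r)r^{i\tau}e^{ibr}dr/r=\int F_1\bar\varphi$ for a chirp $\varphi$ on $Q_1$ of frequency $\mu$. This proves the lemma.
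\end{proof}

\subsection{Almost orthogonality of chirps}

\begin{lemma}\label{orth}
Let $\varphi$ be a chirp of frequency $1$ on a cube $Q$ of side $R$, and let $1\le R'\le R$. For each dyadic cube $Q'$ of side $R'$, let $\varphi_{Q'}$ be a chirp of frequency $1$ on $Q'$. Then
\[
\sum_{Q'}\Big|\int\varphi\,\overline{\varphi_{Q'}}\Big|\lesssim\big((R'/R)^{1/4}+(R')^{-1/2}\big)|Q| .
\]
\end{lemma}

\begin{proof}
Write $\varphi=\chi_QR^{1/2}\Gamma(x\cdot\omega-u_0)$ with $\Gamma=\Gamma_\tau$. Integration by parts gives
\[
u\Gamma'(u)+i\tau\Gamma(u)=-\int(r\zeta(r))'\,r^{i\tau}e^{2\pi iur}dr .
\]
So $\gamma=|\Gamma|+|\Gamma'|+|u\Gamma'+i\tau\Gamma|$ satisfies $\|\gamma\|_2\lesssim1$, uniformly in $\tau$. The function $U(x)=R^{1/2}\gamma(x\cdot\omega-u_0)1_{2Q}(x)$ therefore satisfies $\|U\|_2^2\lesssim|Q|$.

Only the cubes for which $2Q'$ meets $2Q$ matter. Put $u'=c_{Q'}\cdot\omega-u_0$. The cubes with $|u'|\le(RR')^{1/2}$ have total measure $O((R'/R)^{1/2}|Q|)$. By the Cauchy--Schwarz inequality they contribute $O((R'/R)^{1/4}|Q|)$.

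For any other cube, and for $|u-u'|\lesssim R'$,
\[
\Big|\Gamma'(u)+\frac{i\tau}{u'}\Gamma(u)\Big|\le\frac{|u\Gamma'(u)+i\tau\Gamma(u)|+|u-u'|\,|\Gamma'(u)|}{|u'|}\lesssim(R'/R)^{1/2}\gamma(u).
\]
Hence $V(x)=\chi_{Q'}(x)\varphi(x)e^{i\tau x\cdot\omega/u'}$ satisfies $|V|\le U1_{2Q'}$ and $|\nabla V|\lesssim\delta\,U1_{2Q'}$, where $\delta=(R'/R)^{1/2}+1/R'$. By the definition of a chirp, $|\int\varphi\,\overline{\varphi_{Q'}}|\lesssim(R')^{1/2}\int_L|\wh V|$ for some line $L$. Split $L$ at $|\xi|=\delta$, and apply \eqref{trace} to $V$ and $\nabla V$. This gives
\[
\int_L|\wh V|\lesssim\delta^{1/2}\|\wh V\|_{L^2(L)}+\delta^{-1/2}\big\||\xi|\wh V\big\|_{L^2(L)}\lesssim\delta^{1/2}(R')^{\frac{d-1}2}\|U\|_{L^2(2Q')} .
\]
Thus $|\int\varphi\,\overline{\varphi_{Q'}}|\lesssim\delta^{1/2}|Q'|^{1/2}\|U\|_{L^2(2Q')}$. The sum over $Q'$ is $O(\delta^{1/2}|Q|)$.
\end{proof}

\begin{lemma}\label{sieve}
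Let $f\in L^2$ with $|f|\le1$, and let $a\in\Z$ and $0<\eta\le\frac12$. For each dyadic cube $Q$ there is a decomposition $f1_{2Q}=f^\sharp_Q+f^\flat_Q$ with
\[
\|f^\flat_Q\|_Q\le\|f\|_Q,\qquad[f^\flat_Q]_{a,Q}\le\eta,
\]
and with the following property. If $\mathcal Q$ is any family of dyadic cubes such that $2^a\ell(Q)\ge1$ and $\|f^\sharp_Q\|_Q\ge\eta$ for $Q\in\mathcal Q$, then
\[
\sum_{Q\in\mathcal Q}|Q|\,\|f^\sharp_Q\|_Q^2\lesssim\log(1/\eta)\,\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $a=0$. Let $B$ be an upper bound for $\|\varphi\|_Q^2$ over all chirps. Start with $F=f1_{2Q}$. As long as $[F]_{0,Q}>\eta$, we can subtract from $F$ a multiple of a chirp, with coefficient of modulus $\eta/B$, so that $\|F\|_Q^2$ drops by at least $\eta^2/B$. The process stops after $O(\eta^{-2})$ steps, and we call the remainder $f^\flat_Q$.

Thus $f^\sharp_Q$ is a linear combination of chirps on $Q$ whose coefficients have $\ell^1$ norm $O(1/\eta)$. From $\|f-f^\sharp_Q\|_Q\le\|f\|_Q$ we get
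\begin{equation}\label{energy}
\|f_Q^\sharp\|_Q\le2\|f\|_Q,\qquad\|f^\sharp_Q\|_2^2\le2\operatorname{Re}\int f\,\overline{f^\sharp_Q}.
\end{equation}

We may assume that $\mathcal Q$ is finite. Choose an integer $J\sim\log(1/\eta)$ with $2^{-J/4}\le\eta^4$. By \eqref{energy}, the cubes of any one side length contribute $O(\|f\|_2^2)$, so we can discard those with $\ell(Q)<2^J$. Split the others into $J$ classes according to the residue of $\log_2\ell(Q)$ modulo $J$.

Fix a class, and let $\Sigma=\sum\|f^\sharp_Q\|_2^2$, where all sums are now over this class. By Lemma \ref{orth}, for each $Q$,
\[
\sum_{\ell(Q')<\ell(Q)}\Big|\int f^\sharp_Q\,\overline{f^\sharp_{Q'}}\Big|\lesssim\eta^{-2}2^{-J/4}|Q|\le\eta^2|Q|\le\|f^\sharp_Q\|_2^2 .
\]
The cubes $2Q$ of one size have bounded overlap, so $\|\sum f^\sharp_Q\|_2^2\lesssim\Sigma$. By \eqref{energy}, $\Sigma\le2\|f\|_2\|\sum f_Q^\sharp\|_2\lesssim\|f\|_2\Sigma^{1/2}$. Hence $\Sigma\lesssim\|f\|_2^2$.
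\end{proof}

\subsection{Summation over the scales}
Normalize so that $\|\kappa_k\|_q\le2^{k/2}$. We must bound the sum over $k$ of the forms \eqref{para} with $\kappa=\kappa_k$. By Lemma \ref{four}(a) we may assume that $k\ge6$. Expand the one operator $S_{j+a}$ in \eqref{para} as
\[
S_{j+a}=\sum_{-a\le n<k/2}P_{j-n}+S_{j-\lceil k/2\rceil}.
\]
For the last term, Lemma \ref{low} with $\delta\sim2^{-k/2}$ shows that \eqref{loc2} holds with $B\lesssim2^{-ck}$. The proof of Lemma \ref{four}(a) then bounds its contribution by $C2^{-ck}\prod\|f_l\|_{p_l}$, which is summable in $k$.

Now fix $n\ge-3$. Let one of $a_1,a_2,a_3$ equal $-n$, and let the other two lie in $[-3,3]$. We claim that
\begin{equation}\label{onefreq}
\Big|\sum_{k\ge6,\ k>2n}\Lambda^{-k}_{\kappa_k}(P_{a_1}f_1,P_{a_2}f_2,P_{a_3}f_3)\Big|\lesssim2^{-cn}\prod_l\|f_l\|_{p_l}.
\end{equation}
This suffices. Indeed, after rescaling, \eqref{onefreq} bounds the terms with given $j$ and $n$ by $C2^{-cn}\prod\|\tilde P_{j+a_l}f_l\|_{p_l}$. We sum in $j$ by H\"older's inequality, using $\sum_j\|\tilde P_jf\|_r^r\lesssim\|f\|_r^r$ for $r\ge2$, and then we sum in $n$.

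The conditions $p_1,p_2,p_3>2$ are open. So by (F5) it is enough to prove \eqref{onefreq} for $|f_l|\le1_{E_l}$, with $|E_l|^{1/p_l}$ in place of $\|f_l\|_{p_l}$. Apply \eqref{loc1}, rescaled to cubes of side $2^k$. The error terms add up to $O(2^{-n}\prod|E_l|^{1/p_l})$. What remains is a bounded number of sums $\sum_Q|Q|L_Q(f_1,f_2,f_3)$ over dyadic cubes $Q$ with $\ell(Q)=2^k$ and $k$ as in \eqref{onefreq}. Here
\[
L_Q(F_1,F_2,F_3)=|Q|^{-1}\Lambda^{-k}_{\kappa_k}\big(P_{a_1}(\chi_{Q_1}F_1),P_{a_2}(\chi_{Q_2}F_2),P_{a_3}(\chi_{Q_3}F_3)\big),
\]
and $Q_l=Q+\ell(Q)\nu_l$ for fixed $\nu_l\in\Z^d$. By Lemmas \ref{low} and \ref{inverse},
\begin{align}
|L_Q(F_1,F_2,F_3)|&\lesssim2^{-cn}\prod_l\|F_l\|_{Q_l},\label{LQ1}\\
|L_Q(F_1,F_2,F_3)|&\lesssim\min_l\,[F_l]_{a_l,Q_l}^{\,c}\qquad\text{if all }\|F_l\|_{Q_l}\lesssim1 .\label{LQ2}
\end{align}

For dyadic $\epsilon$, let $\mathcal Q_\epsilon$ consist of the cubes with $\epsilon<|L_Q(f_1,f_2,f_3)|\le2\epsilon$. By \eqref{LQ1}, it is empty unless $\epsilon\lesssim2^{-cn}$. Apply Lemma \ref{sieve} to each $f_l$, with $a=a_l$ and $\eta=c_0\epsilon^{C_0}$. By \eqref{LQ2}, if $C_0$ is large and $c_0$ is small, then replacing each $f_l$ by $(f_l)^\sharp_{Q_l}$ changes $L_Q$ by at most $\epsilon/2$.

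Put $N_l(Q)=\|(f_l)^\sharp_{Q_l}\|_{Q_l}\lesssim1$. For $Q\in\mathcal Q_\epsilon$, \eqref{LQ1} now gives $\prod_lN_l(Q)\gtrsim\epsilon$. In particular $N_l(Q)\ge\eta$ for each $l$, if $c_0$ is small enough. With $\theta=\max_l2/p_l<1$, we also have $\epsilon^\theta\lesssim\prod_lN_l(Q)^{2/p_l}$. H\"older's inequality and Lemma \ref{sieve} yield
\[
\sum_{Q\in\mathcal Q_\epsilon}\epsilon|Q|\lesssim\epsilon^{1-\theta}\prod_l\Big(\sum_{Q\in\mathcal Q_\epsilon}|Q|N_l(Q)^2\Big)^{1/p_l}\lesssim\epsilon^{1-\theta}\log(2+1/\epsilon)\prod_l|E_l|^{1/p_l}.
\]
Summing over dyadic $\epsilon\lesssim2^{-cn}$ proves \eqref{onefreq}, and with it Theorem \ref{critical}.\qed

\section{Proof of Theorem \ref{main}}

\subsection{Sufficiency}
Assume \eqref{cond}, and let $\|\Omega\|_{B^s_{q,\infty}}=1$. The definitions of $A^i_\kappa$ and $T_{\kappa,k}$ extend to $\kappa=K^0$. Since $\int\beta(r)\,dr/r=\log2$, we have
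\[
(\log2)\,T_\Omega(f_1,f_2)=\sum_iA^i_{K^0}(f_1,f_2)=\sum_iA^i_{K^0}(S_if_1,S_if_2)+\sum_{k\ge1}T_{K^0,k}(f_1,f_2).
\]
The function $m_{K^0}$ is smooth, has locally bounded derivatives, and vanishes at the origin. So the symbol $\sum_im_{K^0}(2^{-i}\xi)\wh\phi(2^{-i}\xi_1)\wh\phi(2^{-i}\xi_2)$ of the first sum satisfies the hypothesis of (F6).

The operator $T_{K^0,k}$ depends only on the values of $\wh{K^0}$ in the annulus $2^{k-2}\le|\xi|\le2^{k+3}$. So we can replace $K^0$ there by a smooth Littlewood--Paley projection $h_k$ of $K^0$, with $\|h_k\|_q\lesssim2^{-ks}$. Since $K^0$ is supported in $B(0,2)$, we also have $|h_k(y)|\lesssim_N(2^k|y|)^{-N}$ for $|y|\ge4$. Put
\[
h_{k,0}=h_k1_{\{|y|<4\}},\qquad h_{k,n}(y)=2^{2dn}h_k(2^ny)1_{\{2\le|y|<4\}}\quad(n\ge1).
\]
A change of variables gives $T_{h_k,k}=\sum_{n\ge0}T_{h_{k,n},k+n}$. Hence
\[
\sum_{k\ge1}T_{K^0,k}=\sum_{k\ge1}T_{\kappa_k,k},\qquad\kappa_k=\sum_{n=0}^{k-1}h_{k-n,n},\qquad\|\kappa_k\|_q\lesssim2^{-ks},
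\]
and each $\kappa_k$ is supported in $B(0,4)$. For Schwartz functions $f_1,f_2$, all these series converge absolutely and uniformly, by \eqref{mbound} and $s>-1/q'$. This justifies the rearrangements.

If $s>s_*$, we sum the bounds of Theorem \ref{pieces}. Otherwise $s=-\frac12>s_0$, which means that $q,p_1,p_2>2$ and $p<2$. Then Theorem \ref{critical} and Fatou's lemma apply.

\subsection{Necessity}
Assume that \eqref{mainineq} holds for all smooth $\Omega$. It then also holds for every larger $s$. We put $\lambda_k=2^{5k}$, and sums over $k$ run over $N<k\le2N$ with $N$ large. By Young's inequality for sequences, if the Littlewood--Paley pieces of functions $h_k$ satisfy
\begin{equation}\label{lac}
\|P_jh_k\|_q\lesssim2^{-jt}2^{-c|j-5k|}\quad(j\ge0),\qquad\text{then}\qquad\Big\|\sum_k\pm h_k\Big\|_{B^t_{q,q}}\lesssim N^{1/q}.
\end{equation}
Here $P_0$ stands for $S_0$.

\subsection*{Step 1: reduction to the line.}
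We show that \eqref{mainineq} also holds in dimension one. Let $d\ge2$, and let $K_1$ be a smooth homogeneous kernel on $\R^2\setminus\{0\}$ with mean zero angular part $\Omega_1$. Write $y=(u,v)$, where $u\in\R^2$ consists of the first coordinates of $y_1$ and $y_2$. Fix $\Phi\in C_c^\infty(\R^{2d-2})$ with integral one, and put
\[
K(y)=K_1(u)\,|u|^{2-2d}\,\Phi(v/|u|).
\]
This kernel is homogeneous of degree $-2d$. It has integral zero over every annulus centred at the origin, and over every region $\{|u|<r<|y|\}$. In the coordinates $(u/|u|,v/|u|)$, its angular part $\Omega$ is $\Omega_1$ times a fixed bump function. So $\|\Omega\|_{B^s_{q,q}}\lesssim\|\Omega_1\|_{B^s_{q,q}}$.

Take $F_l(x^1,x')=f_l(x^1)g(x'/R)$ with $0\ne g\in C_c^\infty(\R^{d-1})$. By dominated convergence,
\[
T_\Omega(F_1,F_2)(x^1,Rx')\longrightarrow T_{\Omega_1}(f_1,f_2)(x^1)\,g(x')^2\qquad(R\to\infty).
\]
The claim follows from Fatou's lemma.

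For $d=1$ and $\Omega=e^{i\nu\theta}$, $\nu\ne0$, the multiplier of $T_\Omega$ is $2\pi i^{-|\nu|}|\nu|^{-1}e^{i\nu\theta}$; see \cite[Chapter IV]{SW}. Rotations and the Hilbert transform preserve Besov spaces on the circle. So the map from $\Omega$ to its multiplier is an isomorphism from $B^s_{q,q}$ onto $B^{s+1}_{q,q}$ on mean zero distributions. Constant multipliers are bounded by H\"older's inequality. Thus, with $\gamma=s+1$, the operator $T_m$ with symbol $m$ satisfies
\begin{equation}\label{mult}
\|T_m\|\lesssim\|m\|_{B^\gamma_{q,q}(\Sp^1)}
\end{equation}
for all smooth $m$ homogeneous of degree zero.

\subsection*{Step 2: $s>-1/q'$.}
Testing on wide modulated bumps gives $\|m\|_\infty\lesssim\|T_m\|$. For $q>1$, the $B^\gamma_{q,q}(\Sp^1)$ norm controls the supremum norm only if $\gamma>1/q$.

\subsection*{Step 3: $s\ge-\frac12$.}
For $0\ne\wh h\in C_c^\infty((1,4))$, put $h_\tau=(|\xi|^{i\tau}\wh h)^\vee$ and $I_\tau=\{x:\frac18\le-2\pi x/\tau\le2\}$. For large $|\tau|$, van der Corput's lemma gives $|h_\tau|\lesssim|\tau|^{-1/2}$. Integration by parts gives $|h_\tau(x)|\lesssim_{N'}(|x|+|\tau|)^{-N'}$ off $I_\tau$, for every $N'$. Together with Plancherel's theorem, these bounds show that
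\begin{equation}\label{chirpnorm}
\|h_\tau\|_r\sim\|h_\tau\|_{L^r(I_\tau)}\sim|\tau|^{\frac1r-\frac12},\qquad0<r<\infty .
\end{equation}

Fix $0\ne\wh g\in C_c^\infty((1,2))$. Let $\vartheta$ be smooth, homogeneous of degree zero, supported in the open first quadrant, and equal to one on $[1,2]^2$. The multiplier
\[
m(\xi)=\vartheta(\xi)\Big(\frac{\xi_1\xi_2}{(\xi_1+\xi_2)^2}\Big)^{i\lambda}
\]
has $B^\gamma_{q,q}$ norm $O(\lambda^\gamma)$, and $T_m(g_{-\lambda},g_{-\lambda})=(g^2)_{-2\lambda}$. So \eqref{mult} and \eqref{chirpnorm} give $\lambda^{1/p-1/2}\lesssim\lambda^{\gamma+1/p-1}$. Hence $\gamma\ge\frac12$.

\subsection*{Step 4: $s>-1/p_1'$, $s>-1/p_2'$ and $s>-1/p$.}
Suppose that $\gamma\le1/p_1$. Then $1/q<1/p_1$ by Step 2, and \eqref{mult} holds with $\gamma=1/p_1$. With independent random signs $\varepsilon_k,\varepsilon'_k$, let
\[
m=\vartheta\sum_k\varepsilon_k\lambda_k^{-1/p_1}\Big(\frac{\xi_2}{\xi_1+\xi_2}\Big)^{i\lambda_k},\qquad f_1=g,\qquad f_2=\sum_k\varepsilon_k'\lambda_k^{\frac12-\frac1{p_2}}g_{-\lambda_k}.
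\]
By \eqref{lac}, $\|m\|_{B^\gamma_{q,q}}\lesssim N^{1/q}$. The intervals $I_{-\lambda_k}$ are disjoint, so $\|f_2\|_{p_2}\lesssim N^{1/p_2}$.

The coefficient of $\varepsilon_k\varepsilon_k'$ in $T_m(f_1,f_2)$ is $\lambda_k^{1/2-1/p}(g^2)_{-\lambda_k}$. By two applications of Khintchine's inequality, $\mathbb E|T_m(f_1,f_2)(x)|^p$ is at least a constant times the $p$th power of the modulus of any one such coefficient. Integrating over the intervals $I_{-\lambda_k}$ gives $\mathbb E\|T_m(f_1,f_2)\|_p^p\gtrsim N$. Therefore $1/p\le1/q+1/p_2$, which contradicts $1/q<1/p_1$.

Thus $\gamma>1/p_1$, and by symmetry $\gamma>1/p_2$. If $p>1$, apply this to the transposed multipliers $m(-\xi_1-\xi_2,\xi_2)$, which have comparable Besov norms. This gives $\gamma>1/p'$, that is, $s>-1/p$. If $p\le1$, then $s>-1/p$ by Step 2.

\subsection*{Step 5: $s>d(\frac1p+\frac1q-2)$.}
We work in dimension $d$. By Step 1, the case $d=1$ of this step also gives $s>\frac1p+\frac1q-2$.

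If the claim fails, we may assume that $s=d(\frac1p+\frac1q-2)$. Since $s>-1/q'$, we have $s>-1$ and $p<1$. Choose $\varrho,f_1,f_2\in C_c^\infty(B(0,1))$ with $\int\varrho=0$ and $\iint\varrho(z_2-z_1)f_1(z_1)f_2(z_2)\,dz\ne0$. Consider the homogeneous kernel
\[
K(y)=|y_1|^{-2d}\sum_k\varepsilon_k\lambda_k^{\frac dq-s}\varrho\Big(\lambda_k\frac{y_1-y_2}{|y_1|}\Big).
\]
Integration in $y_2$ shows that its angular part $\Omega$ has mean zero. For every $N'$ we have
\[
\|P_j(\varrho(\lambda\,\cdot))\|_q\lesssim\lambda^{-d/q}\min\{2^j/\lambda,(\lambda/2^j)^{N'}\}.
\]
Applying \eqref{lac} in the coordinates $(y_1/|y_1|,(y_1-y_2)/|y_1|)$, we get $\|\Omega\|_{B^s_{q,q}}\lesssim N^{1/q}$.

For $|x|=r\lambda_k$ with $1\le r\le2$, the coefficient of $\varepsilon_k$ in $T_\Omega(f_1,f_2)(x)$ is
\[
\lambda_k^{-d/p}\Big(r^{-2d}\iint\varrho\Big(\frac{z_2-z_1}r\Big)f_1(z_1)f_2(z_2)\,dz+O(\lambda_k^{-1})\Big).
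\]
Its modulus is $\gtrsim\lambda_k^{-d/p}$ for $1\le r\le1+c$. By Khintchine's inequality, $\mathbb E\|T_\Omega(f_1,f_2)\|_p^p\gtrsim N$. So $N^{1/p}\lesssim N^{1/q}$, which is impossible because $p<1<q$.

\medskip
This proves \eqref{cond}. Finally, $T_\Omega(f_1,f_2)(x)$ depends continuously on $\Omega\in B^s_{q,q}$. So if $T_\Omega$ is bounded for every mean zero $\Omega\in B^s_{q,q}$, the closed graph theorem gives \eqref{mainineq}. This proves the last assertion of Theorem \ref{main}.\qed

\section{Proof of Corollaries \ref{measures} and \ref{holder}}

In Corollary \ref{measures}, the measure $|K^0|$ gives mass $O(r^{2d-1+\delta})$ to balls of radius $r$. Hence the $k$th Littlewood--Paley piece of $K^0$ has $L^1$ norm $O(1)$ and $L^\infty$ norm $O(2^{k(1-\delta)})$. So $\Omega\in B^s_{q,\infty}$ with $s=-(1-\delta)/q'$. Choose
\[
\frac1{q'}=\min\Big\{\frac12,\frac1{p_1'},\frac1{p_2'},\frac1p\Big\}.
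\]
Then \eqref{cond} reduces to $\frac1p-1<\delta/q'$, which follows from the hypothesis.

For Corollary \ref{holder}, take $d=1$ and $q=\infty$. By the isomorphism in Step 1, Theorem \ref{main} says that \eqref{mult} holds with $\gamma=\frac12$ exactly when $p_1,p_2>2$ and $p<2$, and that it never holds with $\gamma<\frac12$. The positive statement passes from smooth multipliers to all of $C^{1/2}$ by mollification on the circle and Fatou's lemma. The negative statements follow from the closed graph theorem.\qed

\begin{thebibliography}{99}

\bibitem{BS} A. Bhojak and S. Shrivastava, \emph{An alternate approach to bilinear rough singular integrals}, arXiv:2508.19181.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. \textbf{78} (1956), 289--309.

\bibitem{COY} M. Cao, A. Olivo and K. Yabuta, \emph{Extrapolation for multilinear compact operators and applications}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5011--5070.

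\bibitem{Cen1} X. Cen, \emph{Sharp logarithmic bounds and endpoint estimates for multilinear rough singular integral operators}, arXiv:2612.01785.

\bibitem{Cen2} X. Cen, \emph{Sharp characterizations of weak-type estimates and pointwise convergence for multilinear rough singular integral operators}, arXiv:2612.45473.

\bibitem{Christ} M. Christ, \emph{On implicitly oscillatory quadrilinear integrals}, arXiv:2204.03780.

\bibitem{CZh} M. Christ and Z. Zhou, \emph{A class of singular bilinear maximal functions}, J. Funct. Anal. \textbf{287} (2024), Paper No. 110572.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{On commutators of singular integrals and bilinear singular integrals}, Trans. Amer. Math. Soc. \textbf{212} (1975), 315--331.

\bibitem{DQX} B. Dan, M. Qin and Q. Xue, \emph{Bilinear rough singular integrals under a fractional geometric condition}, arXiv:2606.27141.

\bibitem{DX} B. Dan and Q. Xue, \emph{Endpoint criteria for one-dimensional bilinear rough singular integrals}, arXiv:2607.17207.

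\bibitem{DGHST} G. Diestel, L. Grafakos, P. Honz\'ik, Z. Si and E. Terwilleger, \emph{Method of rotations for bilinear singular integrals}, Commun. Math. Anal. (2011), 99--107.

\bibitem{DPS} G. Dosidis, B. J. Park and L. Slav\'ikov\'a, \emph{Bilinear rough singular integrals near the critical integrability via sharp Fourier multiplier criteria}, arXiv:2402.15785.

\bibitem{DS} G. Dosidis and L. Slav\'ikov\'a, \emph{Multilinear singular integrals with homogeneous kernels near $L^1$}, Math. Ann. \textbf{389} (2024), 2259--2271.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

\bibitem{FK} A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{Gr} L. Grafakos, \emph{Modern Fourier analysis}, 3rd ed., Springer, New York, 2014.

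\bibitem{GHH} L. Grafakos, D. He and P. Honz\'ik, \emph{Rough bilinear singular integrals}, Adv. Math. \textbf{326} (2018), 54--78.

\bibitem{GHH2} L. Grafakos, D. He and P. Honz\'ik, \emph{The H\"ormander multiplier theorem, II: The bilinear local $L^2$ case}, arXiv:1607.02622.

\bibitem{GHS} L. Grafakos, D. He and L. Slav\'ikov\'a, \emph{$L^2\times L^2\to L^1$ boundedness criteria}, Math. Ann. \textbf{376} (2020), 431--455.

\bibitem{GT} L. Grafakos and R. H. Torres, \emph{Multilinear Calder\'on--Zygmund theory}, Adv. Math. \textbf{165} (2002), 124--164.

\bibitem{HP} D. He and B. J. Park, \emph{Improved estimates for bilinear rough singular integrals}, Math. Ann. \textbf{386} (2023), 1951--1978.

\bibitem{Hon} P. Honz\'ik, \emph{Multilinear rough singular integral operators may not be of the weak type at the endpoint}, arXiv:2610.10856.

\bibitem{Jan} S. Janson, \emph{On interpolation of multi-linear operators}, Function spaces and applications, Lecture Notes in Math. 1302, Springer, 1988, 290--302.

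\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and fractional integration}, Math. Res. Lett. \textbf{6} (1999), 1--15.

\bibitem{Mont} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{Mus} C. Muscalu, \emph{Calder\'on commutators and the Cauchy integral on Lipschitz curves revisited: I}, Rev. Mat. Iberoam. \textbf{30} (2014), 727--750.

\bibitem{Park} B. J. Park, \emph{Vector-valued estimates for shifted operators}, arXiv:2401.17785.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{Tr} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, Basel, 1983.

\bibitem{Zeng} Y. Zeng, \emph{Variational inequalities for rough bilinear singular integrals}, arXiv:2612.34240.

\end{thebibliography}

\end{document}
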